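\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bsq}{\hfill$\blacksquare$\medskip}
\newcommand{\sB}{{\cal B}}
\newcommand{\sC}{{\cal C}}
\newcommand{\sL}{{\cal L}}
\newcommand{\sM}{{\cal M}}
\newcommand{\sN}{{\cal N}}
\newcommand{\sP}{{\cal P}}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\begin{center}
{\Large\bf Newman's Conjecture for General Smoothings of $L$-Functions}

\bigskip
(Claude. Autonomous unpublished manuscript)

\bigskip\bigskip
{\bf ABSTRACT}
\end{center}
The paper determines which rapidly decaying convolution operators, acting along the critical line, can preserve the Riemann hypothesis. Let $\mu$ be a measure, or a distribution of finite order, on the real line, decaying faster than every exponential, and put $\xi_\mu(s)=\int \xi(s-iy)\,d\mu(y)$. Unless $\mu$ is supported at a single point, $\xi_\mu(s)$ has at least $T^{1-\epsilon}$ zeros off the critical line between heights $T$ and $2T$, for all large $T$. Assuming the Riemann hypothesis, a nonzero real $\mu$ supported at one point gives only finitely many such zeros. The case of a Gaussian $\mu$ contains Newman's conjecture, proved by Rodgers and Tao. We deduce that no nontrivial universal factor of P\'olya produces $\xi$ from a function of the Laguerre--P\'olya class. We also show that every entire solution of $\frac12(G(s+h)+G(s-h))=\xi(s)$, with $h>0$, has a zero off the critical line, which answers a question of Lagarias. The results hold for all primitive Dirichlet $L$-functions.

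\section{Introduction}

This paper shows that every nontrivial smoothing of a Dirichlet $L$-function along the critical line, by a rapidly decaying kernel, violates the Riemann hypothesis. The problem comes from a conjecture of Newman and a question of Lagarias, which we describe first.

Write $\Xi(z)=\xi(\frac12+iz)$ and $D=d/dz$. P\'olya \cite{Po27} found the multipliers of Fourier integrals that always preserve reality of zeros. These {\em universal factors} act as operators $\phi(D)$, with $\phi$ in the Laguerre--P\'olya class. Two basic examples are the heat operator $e^{-\alpha D^2}$ and the operator $\cos(hD)$, which sends $\xi(s)$ to $\frac12(\xi(s+h)+\xi(s-h))$. Lagarias \cite{La05} proved that the latter makes the zeros asymptotically equally spaced when $h\ge\frac12$, and for all $h>0$ on the Riemann hypothesis.

The zeros of $\xi$ itself should obey GUE statistics. One therefore expects that such operators cannot be undone without pushing zeros off the line, so that the Riemann hypothesis is only barely true. For the two examples this expectation was formulated in \cite{Ne76} and \cite[\S7(3)]{La05}.

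\paragraph{\em Newman's Conjecture.}
{\em For every $\alpha>0$ the convolution of $\Xi$ with $e^{-y^2/4\alpha}$ has a nonreal zero.}

\paragraph{\em Lagarias's Question.}
{\em If $h>0$ and $G$ is an entire function with $\xi(s)=\frac12(G(s+h)+G(s-h))$, must $G$ have a zero off the critical line?}

\medskip
Rodgers and Tao \cite{RT20} proved Newman's conjecture. We show that the Gaussian plays no special role in it. Call a distribution $\mu$ on the real line {\em admissible} if it has the form
\begin{equation}\label{101}
\mu(f)=\sum_{j=0}^r\int f^{(j)}(y)\,d\mu_j(y),\qquad
\int e^{by}\,d|\mu_j|(y)<\infty\quad\mbox{for all } b>0,
\end{equation}
with locally finite complex measures $\mu_j$. This includes all distributions of compact support, Gaussians, and the one-sided kernels $e^{ay}{\bf 1}_{y<0}$ with $a\ge0$. Distributions always act in the variable $y$. We study the entire functions
$$
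\xi_\mu(s):=\mu\bigl(\xi(s-iy)\bigr),
$$
where $\xi$ may be any completed primitive Dirichlet $L$-function.

In \S2 we expand $\xi_\mu$ in a Dirichlet series with slowly varying coefficients.

In \S3 we show that if $\xi_\mu$ has few zeros to the right of the critical line, then certain coefficients of the logarithm of this series are small.

In \S4 we prove the main result, Theorem~\ref{th41}. {\em If the support of $\mu$ contains two points, then for all large $T$ the function $\xi_\mu$ has at least $T^{1-\epsilon}$ zeros with $\Re(s)>\frac12$ and $T\le\Im(s)\le2T$.} This is unconditional. In particular, the only admissible measures that can preserve the Riemann hypothesis are point masses. Assuming the Riemann hypothesis, we show that a nonzero real $\mu$ supported at one point leaves all but finitely many zeros on the line. This gives a complete dichotomy for real admissible $\mu$.

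In \S5 we extend Newman's conjecture to all universal factors. We then answer Lagarias's question affirmatively, with no growth condition on $G$.

In \S6 we give a consequence for de Branges structure functions, and in \S7 we discuss the limits of the results.

The main difficulty can be seen when $\mu$ is a point mass plus a small Gaussian. The Dirichlet series of \S2 then tends to the $L$-function itself, and the limit reveals no new zeros. We use instead the fact that the coefficient of a logarithm at a {\em prime} $p$ is linear in the corresponding coefficient of the series. Primes near $\sqrt T$ detect the low frequencies of $\mu$. We combine this with an arbitrary twist at the small primes, and find that a modulated form of $\mu$ acts on short Euler products with essentially no cancellation. The mean value property of harmonic functions then forces $\mu$ to be supported at a point.

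The closest earlier work is that of Rodgers and Tao, who use the motion of zeros under the heat flow, and of Dobner \cite{Do21}. Dobner treats the Gaussian kernel for the whole extended Selberg class, by finding zeros of a limiting Dirichlet series. The idea of starting from a Dirichlet expansion of the smoothed function is his. Lagarias and Montague \cite{LM11} showed that all antiderivatives of Riemann's $\xi$ have zeros off the line, which gives the case $\phi(w)=w$ of Theorem~\ref{th51} for that function.

Several classical ideas enter the proofs. The fourth moment argument in \S3 is the one used for $\Lambda(4)$-sets \cite{Ru60}. The twist is made with a Riesz product, in the spirit of the resonance method \cite{So08}, and the primes are treated as independent variables, following Bohr. The last step is modelled on the Gleason--Kahane--\.Zelazko theorem \cite{Gl67,KZ68}.

A proof of the Riemann hypothesis for Dirichlet $L$-functions has recently been announced \cite{Al26}; see also \cite{Li26}. It would remove the hypothesis from Theorem~\ref{th41}(2). Nothing below depends on it.

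\section{Smoothed $L$-Functions}

Let $\chi$ be a primitive character modulo $q$, with $\chi(-1)=(-1)^{\mathfrak a}$ and $\mathfrak a\in\{0,1\}$. Write $\xi(s)=\gamma(s)L(s,\chi)$. Here $\gamma(s)=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)$ if $q=1$. Otherwise
$$
\gamma(s)=c_\chi\,(q/\pi)^{s/2}\,\Gamma\Bigl(\frac{s+\mathfrak a}{2}\Bigr),
$$
with $|c_\chi|=1$ chosen to make $\Xi(z)=\xi(\frac12+iz)$ real for real $z$.

Fix an admissible $\mu\ne0$, a representation (\ref{101}), and $0<\delta<\frac1{100}$. Implied constants may depend on these and on $\chi$. We write $s=\sigma+it$, and $T$ is always large.

Put $\psi=\gamma'/\gamma$. For $|s-iT|\le T/5$ Stirling's formula gives
\begin{equation}\label{201}
\psi(s)=\frac12\log\frac{qs}{2\pi}+O(T^{-1}),\quad
\psi'(s)=\frac1{2s}+O(T^{-2}),\quad
\psi^{(j)}(s)\ll_j T^{-j}\ \ (j\ge1).
\end{equation}
In particular $\frac12\le\Im\psi(s)\le1$ there. Set $V(y)=\max(e^{y/2},e^y)$. Integrating $\psi$ vertically, we obtain
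\begin{equation}\label{202}
\frac{\partial^j}{\partial y^j}\,\frac{\gamma(s-iy)}{\gamma(s)}\ll_j(\log T)^jV(y)
\qquad(|s-iT|\le T/6,\ |y|\le\sqrt T).
\end{equation}
Let $\mu_T$ be obtained by restricting each $\mu_j$ to $|y|\le\sqrt T$. By (\ref{101}),
\begin{equation}\label{203}
\int V\,d|\mu_j|\ll1,\qquad \int_{|y|>\sqrt T}V\,d|\mu_j|\ll e^{-\sqrt T/4}.
\end{equation}
Thus on $|s-iT|\le T/6$ we have holomorphic functions
\begin{equation}\label{204}
a_n(s):=\mu_T\Bigl(n^{iy}\,\frac{\gamma(s-iy)}{\gamma(s)}\Bigr)\ll(\log nT)^r\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{le21}
Let $g=\xi_\mu/\gamma$. If $|t-T|\le T/7$ and $\frac12\le\sigma\le T^{1/4}$, then $g(s)\ll T$. If also $\sigma\ge2$, then
$$
g(s)=\sum_{n\ge1}\chi(n)a_n(s)n^{-s}+O(e^{-\sqrt T/4}).
$$
\end{lemma}

\paragraph{Proof.}
For $|y|>\sqrt T$ and $j\le r$, Stirling's formula and Cauchy's inequality give
$$
\Bigl|\frac{\xi^{(j)}(s-iy)}{\gamma(s)}\Bigr|
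\le\exp\Bigl(\frac\pi4(t-|t-y|)+O\bigl(T^{1/4}\log(T+|y|)\bigr)\Bigr)\le V(y),
$$
since $t-|t-y|\le y$. By (\ref{203}) we may replace $\mu$ by $\mu_T$, with error $O(e^{-\sqrt T/4})$. For $|y|\le\sqrt T$ we have $L^{(j)}(s-iy,\chi)\ll T$, so (\ref{202}) gives the first assertion. For the second, insert the Dirichlet series of $L(s-iy,\chi)$.
\bsq

The leading coefficient $a_1(s)$ can be very small, as it is for a Gaussian. The next two lemmas give a weak lower bound for it.

\begin{lemma}\label{le22}
There is a point $s_0$ with $|s_0-iT|\le T/100$ and $|a_1(s_0)|\ge\exp(-T^\delta)$.
\end{lemma}

\paragraph{Proof.}
The function $\hat\mu(w)=\mu(e^{-iwy})$ is holomorphic for $\Im(w)>0$. By Fourier inversion it is not identically zero. We first recover it from $a_1$.

Let $|s_*-iT|\le T/200$, and put $w=\psi(s_*)$ and $F(s)=\gamma(s)e^{-ws}$. By (\ref{201}),
$$
F(s_*+z)=F(s_*)\exp\Bigl(\frac{z^2}{4s_*}+O(T^{-1/5})\Bigr)\qquad(|z|\le2T^{3/5}).
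$$
Let $\Gamma_*$ be the segment of points $s_*+z$ with $|z|\le T^{3/5}$ and $z^2/s_*\le0$. Put $I(y)=\int_{\Gamma_*}F(s-iy)\,ds$. Then
$$
|I(0)|\asymp\int_{\Gamma_*}|F(s)|\,|ds|\asymp\sqrt T\,|F(s_*)|.
$$
For complex $|y|\le\sqrt T+1$, the difference $I(y)-I(0)$ consists of two integrals of length $|y|$ at the ends of $\Gamma_*$. Hence $I(y)/I(0)-1\ll\exp(-\frac15T^{1/5})$. The same bound holds for its derivatives when $|y|\le\sqrt T$. Now
$$
\int_{\Gamma_*}a_1(s)F(s)\,ds=\mu_T\bigl(e^{-iwy}I(y)\bigr).
$$
Dividing by $I(0)$ and using (\ref{203}) gives
$$
|\hat\mu(w)|\ll\max_{\Gamma_*}|a_1|+\exp(-T^{1/6}).
$$
By (\ref{201}) and Rouch\'e's theorem, the values $w=\psi(s_*)$ cover a disc of small fixed radius about $w_T=\frac12\log\frac{qT}{2\pi}+\frac{i\pi}4$.

Suppose the lemma fails for arbitrarily large $T$. Then $\hat\mu\ll\exp(-T^\delta)$ on the corresponding discs. The function $\hat\mu(w)/w^r$ is bounded in the strip $\frac\pi8<\Im(w)<\frac\pi8+\frac\pi\delta$. The Green function of this strip with pole $w_T$ is $O(1)$ on the boundary of the disc. At a fixed point $w_0$ of the strip it is $\gg e^{-\delta\Re(w_T)}\gg T^{-\delta/2}$. The maximum principle gives
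$$
\log|\hat\mu(w_0)|\le O(1)-cT^{\delta/2}
$$
with $c=c(w_0)>0$. So $\hat\mu\equiv0$, a contradiction.
\bsq

\begin{lemma}\label{le23}
Let $\eta=1/\log T$ and $R=T^{1-2\delta}$. There is a point $s_1=\frac12+\eta+iT_1$, with $|T_1-T|\le T/100$, such that
$$
K:=\log T+\log^+\frac1{|a_1(s_1)|}\ll T^\delta\log T,
$$
and such that $1/|a_1(s)|\le e^{O(K)}$ on the disc $\Delta=\{|s-s_1|\le R\}$.
\end{lemma}

\paragraph{Proof.}
By (\ref{204}), Lemma~\ref{le22} and Jensen's formula on $|s-s_0|\le T/7$, the function $a_1$ has $O(T^\delta)$ zeros in $|s-s_0|\le T/10$. Divide them out and apply the Borel--Carath\'eodory inequality. This gives $\log|a_1(s)|\ge-O(T^\delta\log T)$ at each point of $|s-s_0|\le T/20$ at distance at least $1$ from the zeros.

There are $\gg T^{2\delta}$ disjoint discs of radius $2R$ with centers of the required form, so one of them contains no zero. Let $s_1$ be its center. The bound on $\Delta$ follows from Harnack's inequality for the positive harmonic function $\log(T/|a_1|)$ on this disc.
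\bsq

\section{Coefficients of the Logarithm}

Throughout this section we suppose that
\begin{equation}\label{301}
\#\bigl\{s:\ \xi_\mu(s)=0,\ \tfrac12<\sigma\le T^{1/4},\ |t-T|\le T/3\bigr\}<T^{1-100\delta}.
\end{equation}
Define holomorphic functions $b_n$ on $\Delta$ by the identity of formal Dirichlet series in $z$
\begin{equation}\label{302}
\sum_{n\ge1}\chi(n)a_n(s)n^{-z}=a_1(s)\exp\Bigl(\sum_{n\ge2}b_n(s)n^{-z}\Bigr).
\end{equation}
Let $\sigma_1$ be a large constant multiple of $K$. Then $\sum_{n\ge2}|a_n/a_1|\,n^{2-\sigma_1}\le\frac12$ on $\Delta$, and so
\begin{equation}\label{303}
|b_n(s)|\le n^{\sigma_1-2}\qquad(s\in\Delta).
\end{equation}
By Lemma~\ref{le21}, for $s\in\Delta$ with $\sigma_1\le\sigma\le T^{1/4}$ the principal logarithm satisfies
\begin{equation}\label{304}
\sL(s):=\log\frac{g(s)}{a_1(s)}=\sum_{n\ge2}b_n(s)n^{-s}+O(e^{-\sqrt T/5})\ll1.
\end{equation}
We use the parameters
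$$
J=\lceil T^{3\delta}\rceil,\qquad X=T^{1/2+2\delta},\qquad \Omega=16J/R\asymp T^{-1+5\delta}.
$$
Both $\sigma_1^2$ and $\sigma_1\log T$ are $o(J)$. The {\em spectrum} of a function is the support of its Fourier transform, and $\sinc x=(\sin x)/x$.

\begin{lemma}\label{le31}
There are continuous functions $f_n\in L^1({\mathbb R})\cap L^2({\mathbb R})$, for $2\le n\le eX$, and a measurable set $\sB\subset{\mathbb R}$, with the following properties.

(1) Each $f_n$ has spectrum in $[-\Omega,\Omega]$. For $n\le X/e$,
$$
f_n(0)=b_n(s_1)n^{-s_1}+O(e^{-J/5}).
$$

(2) The function $Y(\tau)=\sum_nf_n(\tau)n^{-i\tau}$ satisfies
$$
Y(\tau)\ll K^4\quad(\tau\notin\sB),\qquad \int_{\sB}|Y|^2\,d\tau\ll K^8T^{1-41\delta}.
$$
\end{lemma}

\paragraph{Proof.}
Let $\sB$ consist of those $\tau\in[-R/4,R/4]$ for which $T_1+\tau$ is within $2J$ of the ordinate of a zero counted in (\ref{301}). Its measure is $\ll T^{1-97\delta}$.

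Let $|\tau|\le R/4$ and $\tau\notin\sB$. Then $\sL$ continues holomorphically to the rectangle $\frac12<\sigma\le T^{1/4}$, $|t-T_1-\tau|\le2J$, and $\Re\sL\le O(K)$ there. Apply the Borel--Carath\'eodory inequality on open discs of radius $\sigma_1+\frac12$ centered on the line $\sigma=\sigma_1+1$. It gives
$$
\sL(\sigma+it)\ll K\sigma_1/\eta\ll K^3
\qquad(\tfrac12+\eta\le\sigma\le\sigma_1+1,\ |t-T_1-\tau|\le J).
$$
For $s=s_1+i\tau$ consider
$$
\frac1{2\pi i}\int_{\sigma_1-iJ}^{\sigma_1+iJ}\sL(s+z)X^ze^{z^2/J}\,\frac{dz}z .
$$
Move the segment to $\Re(z)=\eta$. The horizontal sides contribute at most $e^{-J+o(J)}$, and the new segment $O(K^3\log T)$. Inserting (\ref{304}) in the original integral, we conclude that
\begin{equation}\label{305}
\sum_{n\ge2}\beta_n(s)n^{-s}\ll K^4,\qquad
\beta_n(s):=\frac1{2\pi i}\int_{\sigma_1-iJ}^{\sigma_1+iJ}b_n(s+z)\Bigl(\frac Xn\Bigr)^ze^{z^2/J}\,\frac{dz}z .
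\end{equation}

Each $\beta_n$ is holomorphic on the whole disc $|s-s_1|\le R/2$, where $|\beta_n|\le e^{o(J)}$ by (\ref{303}). If $n>eX$, move the segment to $\Re(z)=J/2$. If $n\le X/e$, move it to $\Re(z)=-J/2$, crossing the pole at $0$. In either case (\ref{303}) bounds the integrand on the three new sides by $n^{-2}e^{-J/4+o(J)}$. Hence
\begin{equation}\label{306}
\beta_n\ll n^{-2}e^{-J/5}\quad(n>eX),\qquad
\beta_n=b_n+O(e^{-J/5})\quad(n\le X/e).
\end{equation}

Let $p_n(\tau)$ be the Taylor polynomial of degree $J$ of $\beta_n(s_1+i\tau)$ at $\tau=0$, and put
$$
f_n(\tau)=n^{-s_1}p_n(\tau)\,\sinc^{2J}(8\tau/R).
$$
By Cauchy's inequality, the Taylor remainder is at most $e^{o(J)}2^{-J}$ for $|\tau|\le R/4$. For real $|\tau|\ge R/4$ the same inequality gives
$$
|f_n(\tau)|\le e^{o(J)}\Bigl(\frac R{8|\tau|}\Bigr)^J.
$$
Since $f_n$ has exponential type at most $\Omega$, part (1) follows from the Paley--Wiener theorem and (\ref{306}). These estimates and (\ref{305}) also give $Y(\tau)\ll K^4\min(1,R^2/\tau^2)$ off $\sB$. In particular
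\begin{equation}\label{307}
\int_{{\mathbb R}\setminus\sB}|Y|^2\,d\tau\ll K^8T.
\end{equation}

It remains to show that $Y$ cannot concentrate on $\sB$. Its spectrum lies in the union $\Sigma$ of the intervals $-\log n+[-\Omega,\Omega]$, $n\le eX$. An interval of length $4\Omega$ contains the logarithms of $\ll1+X^2\Omega\ll T^{9\delta}$ integers up to $(eX)^2$. Each of these has $\ll T^\delta$ divisors. Thus
$$
{\bf 1}_\Sigma*{\bf 1}_\Sigma\ll\Omega T^{10\delta}\ll T^{-1+15\delta}.
$$
By Cauchy--Schwarz, $|\hat Y*\hat Y|^2\le({\bf 1}_\Sigma*{\bf 1}_\Sigma)\,(|\hat Y|^2*|\hat Y|^2)$. Plancherel's theorem now gives $\|Y\|_4^4\ll T^{-1+15\delta}\|Y\|_2^4$. Therefore
$$
\int_{\sB}|Y|^2\,d\tau\le|\sB|^{1/2}\|Y\|_4^2\ll T^{-41\delta}\|Y\|_2^2.
$$
With (\ref{307}) this yields $\|Y\|_2^2\ll K^8T$, and then (2).
\bsq

We now twist at the small primes. Put
$$
u=\frac12\log\frac{qT_1}{2\pi}=\frac12\log T+O(1),\qquad N=\lfloor(\log u)^2\rfloor,
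$$
and let $P\le(\log u)^3$. The letter $\ell$ denotes a prime at most $P$. Let $\sM$ be the set of integers $\prod_\ell\ell^{j_\ell}$ with $0\le j_\ell\le N$. All its members are $T^{o(1)}$. Let $\sP$ be the set of primes in $[T^{1/2-\delta},T^{1/2+\delta}]$. For a complex vector $\omega=(\omega_\ell)$, write $\omega(\prod\ell^{j_\ell})=\prod\omega_\ell^{j_\ell}$ and
$$
B_p(\omega):=\sum_{k\in\sM}\omega(k)\,b_{kp}(s_1)(kp)^{-s_1}\qquad(p\in\sP).
$$

\begin{lemma}\label{le32}
If all $|\omega_\ell|\le\frac13$, then $\sum_{p\in\sP}|B_p(\omega)|^2\ll K^8$.
\end{lemma}

\paragraph{Proof.}
Let $Q(\tau)=\sum_{p\in\sP}\alpha_pp^{i\tau}$, where $\sum|\alpha_p|^2=1$, and let
$$
W(\tau)=\prod_\ell\Bigl(1+2\Re\sum_{j=1}^N\omega_\ell^j\ell^{ij\tau}\Bigr)
=\sum_{\substack{k,k'\in\sM\\(k,k')=1}}\omega(k)\overline{\omega(k')}\,(k/k')^{i\tau}.
$$
Each factor lies in $[0,2]$, so $0\le W\le2^P=T^{o(1)}$.

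Let $\kappa(\tau)=\Omega\kappa_0(\Omega\tau)$, where $\kappa_0$ is a fixed Schwartz function with $\int\kappa_0(\tau)e^{ix\tau}d\tau$ equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge2$. Then $\int f_n(\tau)e^{ix\tau}\kappa(\tau)\,d\tau$ equals $f_n(0)$ if $x=0$, and vanishes if $|x|>3\Omega$.

If $kp\ne k'n$, then $|\log(kp/k'n)|\ge T^{-1/2-3\delta}>3\Omega$. If $kp=k'n$, then $k'=1$ and $n=kp\le X/e$. Hence Lemma~\ref{le31}(1) gives
\begin{equation}\label{308}
\int YWQ\kappa\,d\tau=\sum_{p\in\sP}\alpha_pB_p(\omega)+O(1).
\end{equation}

For a suitable constant $C$ we have
$$
|\kappa(\tau)|\le\kappa_1(\tau):=C\Omega\bigl(\sinc^2(\Omega\tau)+\sinc^2(\Omega\tau-1)\bigr).
$$
The function $\kappa_1$ has integral $O(1)$ and spectrum in $[-2\Omega,2\Omega]$. Each of $W$, $|Q|^2$ and $W|Q|^2$ has constant term $1$, and its other frequencies exceed $2\Omega$ in absolute value. So each has integral $O(1)$ against $\kappa_1$. It follows that
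$$
\int W|Q\kappa|\,d\tau\ll1,\qquad \|Q\kappa\|_2^2\ll\Omega.
$$
By Lemma~\ref{le31}(2), the left side of (\ref{308}) is
$$
\ll K^4+2^P\bigl(K^8T^{1-41\delta}\,\Omega\bigr)^{1/2}\ll K^4.
$$
The lemma follows on taking the supremum over $(\alpha_p)$.
\bsq

\section{Zeros off the Critical Line}

We can now state the main result.

\begin{theorem}\label{th41}
Let $\chi$ be a primitive character and $\mu\ne0$ an admissible distribution.

(1) Suppose that $\mu$ is not supported at a single point, and let $\epsilon>0$. For all sufficiently large $T$, the function $\xi_\mu(s)$ has at least $T^{1-\epsilon}$ distinct zeros in the region
$$
\tfrac12<\Re(s)\le T,\qquad T\le\Im(s)\le2T.
$$

(2) Assume the Riemann hypothesis for $L(s,\chi)$. If $\mu$ is real and supported at a single point, then $\xi_\mu(s)$ has only finitely many zeros off the critical line.
\end{theorem}

For (1), we show that under (\ref{301}) a modulated form of $\mu$, applied to a short Euler product $E(y)$, is nearly as large as the value of $E$ at each of two separated points. Its logarithmic modulus is then a harmonic function of the twist which nearly dominates the maximum of two very different harmonic functions. This makes its value at the center too large.

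Fix $A\ge1$, and let $P$ be the large solution of
$$
\sqrt P/\log P=A\log u.
$$
Then $P\le(\log u)^3$. Implied constants may now depend on $A$, except in exponents written $O(A)$. We write $O(u^{-\infty})$ for a quantity that is $O(u^{-B})$ for every fixed $B$. For $|\omega_\ell|\le\frac13$ define
$$
E_\omega(y)=\prod_{\ell\le P}\bigl(1-\omega_\ell\chi(\ell)\ell^{-s_1+iy}\bigr)^{-1}.
$$
Uniformly for real $y$,
\begin{equation}\label{401}
|E_\omega(y)|^{\pm1}\le u^{O(A)},\qquad (\log E_\omega)^{(j)}(y)\ll_jP\quad(j\ge1).
\end{equation}
Let $\nu=e^{\pi y/4}\mu$, which has the same support as $\mu$, and put
\begin{gather*}
C_n(\omega)=\mu_T\Bigl(E_\omega(y)\,n^{iy}\,\frac{\gamma(s_1-iy)}{\gamma(s_1)}\Bigr),\qquad
m_\omega(v)=\nu\bigl(E_\omega(y)e^{-ivy}\bigr),\\
\sN(\omega)=\Bigl(\int_{-\delta u}^{\delta u}|m_\omega(v)|^2\,dv\Bigr)^{1/2}.
\end{gather*}
For real $v$ we have
\begin{equation}\label{402}
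|m_\omega(v)|+|m_\omega'(v)|\ll u^{O(A)}(1+|v|)^r.
\end{equation}

\begin{lemma}\label{le41}
Suppose that (\ref{301}) holds. If all $|\omega_\ell|\le\frac16$, then
$$
\sN(\omega)\ll u^{9/2}|C_1(\omega)|+O(u^{-\infty}).
$$
\end{lemma}

\paragraph{Proof.}
By (\ref{201}), for $|y|\le\sqrt T$,
$$
\frac{\gamma(s_1-iy)}{\gamma(s_1)}=e^{\pi y/4-iuy}\Bigl(1+O\Bigl(\frac{1+y^2}T\Bigr)\Bigr),
$$
and the first $r$ derivatives of the $O$-term obey the same bound. Hence, by (\ref{203}),
$$
C_p(\omega)=m_\omega(u-\log p)+O(T^{-1/2})\qquad(p\in\sP).
$$
As $x$ runs over $[T^{1/2-\delta},T^{1/2+\delta}]$, the values $u-\log x$ cover $[-\delta u,\delta u]$. The prime number theorem with its classical error term, partial summation and (\ref{402}) give
$$
\sN(\omega)^2\le\sum_{p\in\sP}\frac{\log p}p\,|m_\omega(u-\log p)|^2+O(u^{-\infty}).
$$
Since $|\chi(p)p^{-s_1}|^2\asymp1/p$ on $\sP$, we obtain
\begin{equation}\label{403}
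\sN(\omega)\ll u^{1/2}\Bigl(\sum_{p\in\sP}|\chi(p)p^{-s_1}C_p(\omega)|^2\Bigr)^{1/2}+O(u^{-\infty}).
\end{equation}

Expanding the Euler product gives $C_n(\omega)=\sum_k\omega(k)\chi(k)k^{-s_1}a_{kn}(s_1)$, where $k$ runs over all integers with no prime factor above $P$. Regard (\ref{302}) as an identity of power series with one variable for each prime. Replace $\ell^{-z}$ by $\omega_\ell\ell^{-s_1}$, keep the variable $p^{-z}$, and set the others equal to zero. The terms linear in $p^{-z}$ give the identity of formal power series in $\omega$
\begin{equation}\label{404}
\chi(p)p^{-s_1}C_p(\omega)=C_1(\omega)\sum_k\omega(k)\,b_{kp}(s_1)(kp)^{-s_1}.
\end{equation}

First take $\omega=0$. The function $m_0$ is independent of $T$ and is not identically zero, so $\sN(0)\gg1$. Also $C_1(0)=a_1(s_1)$. Then (\ref{403}), (\ref{404}) and Lemma~\ref{le32} give $1\ll u^{1/2}K^4|a_1(s_1)|$. By the definition of $K$ this implies $K\le\log T+O(\log K)$. Thus
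\begin{equation}\label{405}
K\ll u.
\end{equation}

Now let all $|\omega_\ell|\le\frac16$. The vector
$$
\bigl(\chi(p)p^{-s_1}C_p(\lambda\omega)-C_1(\lambda\omega)B_p(\lambda\omega)\bigr)_{p\in\sP}
$$
is holomorphic in $|\lambda|\le2$. Its Euclidean norm there is at most $u^{O(A)}$, by (\ref{202}), (\ref{401}), (\ref{405}) and Lemma~\ref{le32}. By (\ref{404}) it vanishes to order greater than $N$ at $\lambda=0$. Schwarz's lemma bounds its norm at $\lambda=1$ by $2^{-N}u^{O(A)}=O(u^{-\infty})$. The result now follows from (\ref{403}), (\ref{405}) and Lemma~\ref{le32}.
\bsq

\paragraph{Proof of Theorem~\ref{th41}(1).}
We may take $\epsilon<1$ and $\delta=\epsilon/100$. If the assertion fails at a large height $T'$, then (\ref{301}) holds with $T=\frac32T'$. So suppose that (\ref{301}) holds for arbitrarily large $T$.

Since the support of $\nu$ contains two points, there are smooth functions $\theta_1,\theta_2$ with disjoint compact supports and $\nu(\theta_1)=\nu(\theta_2)=1$. We fix them independently of $A$ and $T$. A smooth partition of unity splits $\theta_j$ into $O(P)$ pieces, each supported in an interval of length $2/P$ and with $n$-th derivative $O_n(P^n)$. One piece $\theta_j^*$ has $|\nu(\theta_j^*)|\gg1/P$. Choose a point $y_j$ in its support.

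Let all $|\omega_\ell|\le\frac16$. By (\ref{401}), the $n$-th derivative of $\theta_j^*/E_\omega$ is $\ll_nP^n/|E_\omega(y_j)|$. Write $\theta_j^*(y)/E_\omega(y)=\int F_j(v)e^{-ivy}\,dv$. Then
$$
\|F_j\|_2\ll\frac1{|E_\omega(y_j)|},\qquad F_j(v)\ll_n\frac{(P/|v|)^n}{|E_\omega(y_j)|},
$$
and $\nu(\theta_j^*)=\int F_j(v)m_\omega(v)\,dv$. For $|v|\le\delta u$ use Cauchy--Schwarz. For $|v|>\delta u$ use (\ref{402}), with $n$ arbitrarily large. This gives
$$
|E_\omega(y_j)|\ll P\,\sN(\omega)+O(u^{-\infty}).
$$
Apply Lemma~\ref{le41}. The error terms can be absorbed on the left, since $|E_\omega(y_j)|\ge u^{-O(A)}$. For large $T$ we obtain
\begin{equation}\label{406}
|C_1(\omega)|\ge u^{-5}\max\bigl(|E_\omega(y_1)|,|E_\omega(y_2)|\bigr)
\qquad\mbox{whenever all } |\omega_\ell|\le\tfrac16.
\end{equation}

Choose numbers $e_\ell$ of modulus one with $e_\ell\chi(\ell)\ell^{-s_1}(\ell^{iy_1}-\ell^{iy_2})\ge0$. Take $\omega_\ell=\lambda e_\ell$, where $|\lambda|\le\frac16$. With $d=y_1-y_2$ we have
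\begin{equation}\label{407}
\log\Bigl|\frac{E_\omega(y_1)}{E_\omega(y_2)}\Bigr|=S\,\Re(\lambda)+O(\log P),\qquad
S=\sum_{\ell\le P,\ \ell\nmid q}\frac{|1-\ell^{id}|}{\ell^{1/2+\eta}}.
\end{equation}
The number $d$ lies in a fixed compact set not containing $0$. Since $|1-\ell^{id}|\ge1-\Re(\ell^{id})$, the prime number theorem gives
\begin{equation}\label{408}
S\ge\Bigl(2-\frac1{|\frac12+id|}-o(1)\Bigr)\frac{\sqrt P}{\log P}\ge cA\log u
\end{equation}
for large $T$, where $c>0$ is independent of $A$.

By (\ref{406}), $C_1$ has no zeros for $|\lambda|\le\frac16$, so $\log|C_1|$ is harmonic in $\lambda$. The functions $\log|E_\omega(y_j)|$ are also harmonic, and they vanish at $\lambda=0$. Average the logarithm of (\ref{406}) over $|\lambda|=\frac16$, using (\ref{407}) and $\max(a,b)=\frac12(a+b)+\frac12|a-b|$. The result is
$$
\log|C_1(0)|\ge\frac S{6\pi}-5\log u-O(\log P).
$$
But $C_1(0)=a_1(s_1)\ll u^r$ by (\ref{204}), and $\log P=o(\log u)$. With (\ref{408}) this forces $cA\le6\pi(r+5)$. Since $A$ was arbitrary, we have a contradiction.
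\bsq

\paragraph{Proof of Theorem~\ref{th41}(2).}
Let $\sC$ be the class of nonzero real entire functions $f$ of order less than $2$ that have finitely many nonreal zeros, and for which the distance from $x$ to the nearest real zero tends to $0$ as $x\to\pm\infty$. On the Riemann hypothesis the error in the zero counting formula is $O(\log|t|/\log\log|t|)$; see \cite[Theorem 14.13]{TH86} and \cite{Se46}. Hence $\Xi\in\sC$.

Up to a translation, $\xi_\mu(\frac12+iz)$ is a real polynomial in $D$ applied to $\Xi$. Factor this polynomial over the reals. The class $\sC$ is closed under multiplication by $e^{az}$ for real $a$, and $D-a=e^{az}De^{-az}$. So it suffices to show that $\sC$ is closed under $D$ and under $D^2+b^2$, $b>0$.

For $f\in\sC$ let $S_f(z)=\sum|z-x_n|^{-2}$, summed over the real zeros with multiplicity. Then $|z|^2S_f(z)\to\infty$ as $|z|\to\infty$, and $S_f(x+i)\to\infty$ as $x\to\pm\infty$. Write $z=x+iy$. A conjugate pair of zeros contributes $O(|y|/|z|^2)$ to $\Im(f'/f)$. The Hadamard factorization therefore gives
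\begin{equation}\label{409}
\Im\frac{f'}f(z)=-(1+o(1))\,yS_f(z)\qquad(|z|\to\infty,\ y\ne0).
\end{equation}
Together with Rolle's theorem this shows that $f'\in\sC$.

By (\ref{409}), $f/f'$ has positive imaginary part in the upper half-plane outside some disc. Its poles $\rho$ outside the disc are therefore real and simple, with residues $-r_\rho<0$. Subtract the principal parts at the other poles, and call the result $F$. It is real on the real axis, and $\Im F$ is harmonic and bounded below in the upper half-plane. The Herglotz representation gives
$$
\Im F(z)=y\Bigl(c_0+\sum_\rho\frac{r_\rho}{|z-\rho|^2}\Bigr),\qquad c_0\ge0.
$$
By (\ref{409}), $F(x+i)\to0$ as $x\to\pm\infty$. Hence $c_0=0$ and $r_\rho\to0$. The $\rho$ are zeros of $f'$, so $\Im(f/f')=o(|y|S_{f'}(z))$. Applying (\ref{409}) to $f'$, we find
$$
\Im\frac{f''+b^2f}{f'}(z)=-(1+o(1))\,yS_{f'}(z).
$$
Thus $f''+b^2f$ has finitely many nonreal zeros.

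Finally, $f''+b^2f=k^{-1}(k^2(f/k)')'$ for $k(x)=\cos b(x-x_0)$. By Rolle's theorem, an interval of length less than $\pi/b$ containing three zeros of $f$ contains a zero of $f''+b^2f$. So $f''+b^2f\in\sC$.
\bsq

\section{Universal Factors and Averaged Shifts}

The Laguerre--P\'olya class ${\cal LP}$ consists of the functions
$$
f(z)=cz^ke^{bz-\alpha z^2}\prod_n\Bigl(1-\frac z{x_n}\Bigr)e^{z/x_n},
$$
where $c\ne0$, $b$ and the $x_n$ are real, $\alpha=\alpha(f)\ge0$, and $\sum x_n^{-2}<\infty$. They satisfy $|f(z)|\le\exp((\alpha+o(1))|z|^2)$.

We use the following classical fact (\cite{Le80}; it is also stated in \cite{Ca14}). Let $\phi=\sum\phi_jw^j$ and $F$ lie in ${\cal LP}$, with $\alpha(\phi)\alpha(F)<\frac14$. Then $\phi(D)F=\sum\phi_jF^{(j)}$ converges locally uniformly, and it either lies in ${\cal LP}$ or vanishes identically.

\begin{theorem}\label{th51}
Let $\phi,F\in{\cal LP}$ with $\alpha(\phi)\alpha(F)<\frac14$. If $\phi(D)F=\Xi$, then $\phi(w)=ce^{bw}$, so that $F$ is a constant multiple of a translate of $\Xi$.
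\end{theorem}

\paragraph{Proof.}
Suppose first that $\phi$ has a zero $a$, and write $\phi(w)=(w-a)\tilde\phi(w)$. Then $H=\tilde\phi(D)F$ lies in ${\cal LP}$, and $H'-aH=\Xi$. Replacing $z$ by $-z$ and $\chi$ by $\bar\chi$ if necessary, we may assume $a\ge0$.

The hypothesis implies $\Xi\in{\cal LP}$, so $\Xi$ has arbitrarily large positive zeros. The same holds for $H$. Otherwise $\Xi/H=H'/H-a$ would be monotone on a half-line, with infinitely many zeros there, and would vanish identically. Since $(e^{-ax}H)'=e^{-ax}\Xi$ is integrable at $+\infty$, it follows that $e^{-ax}H(x)\to0$. Therefore
$$
H(z)=-\int_{-\infty}^0\Xi(z-y)e^{ay}\,dy.
$$
This kernel is admissible. By Theorem~\ref{th41}(1), $H$ has nonreal zeros, a contradiction.

Thus $\phi(w)=ce^{bw-\alpha w^2}$. Suppose that $\alpha>0$, and let $k(y)=(4\pi\alpha)^{-1/2}e^{-y^2/4\alpha}$. Since $\alpha(F)<1/(4\alpha)$, we may integrate the Taylor series of $F$ termwise to get
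$$
\Xi(z)=c\int F(z+b+iy)k(y)\,dy.
$$
The weight $k(x)k(y)$ is radial, so the mean value property gives
$$
\int\Xi(z-x)k(x)\,dx=c\iint F(z+b-x+iy)k(x)k(y)\,dx\,dy=cF(z+b).
$$
Theorem~\ref{th41}(1) again gives a contradiction. Hence $\alpha=0$.
\bsq

We now answer Lagarias's question, allowing also the phase $\theta$ used in \cite{La05}. The equation below has solutions of arbitrarily rapid growth, since any solution of the homogeneous equation may be added. The task is to show that a solution with all its zeros on the line must come from ${\cal LP}$.

\begin{theorem}\label{th52}
Let $h>0$ and let $\theta$ be real. Every entire function $G$ satisfying
$$
\xi(s)=\tfrac12\bigl(e^{i\theta}G(s+h)+e^{-i\theta}G(s-h)\bigr)
$$
has a zero off the critical line.
\end{theorem}

\paragraph{Proof.}
Suppose that $F(z)=G(\frac12+iz)$ has no nonreal zero. It satisfies
\begin{equation}\label{501}
e^{i\theta}F(z-ih)+e^{-i\theta}F(z+ih)=2\,\Xi(z).
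\end{equation}
In each half-plane $\pm\Im(z)>h+1$, the function $f(z)=e^{-i\theta}F(z+ih)/(2\Xi(z))$ is holomorphic and omits $0$ and $1$. Schottky's theorem, in the form given by Ahlfors \cite{Ah38}, states that a holomorphic function $f_0$ omitting $0$ and $1$ in the unit disc satisfies
$$
\log|f_0(w)|\le\bigl(7+\log^+|f_0(0)|\bigr)\frac{1+|w|}{1-|w|}.
$$
Transferring this to the half-planes and applying it to $f$ and $1/f$ gives
$$
\bigl|\log|f(z)|\bigr|\ll|z|^2/|\Im(z)|\qquad(|\Im(z)|\ge h+2).
$$
Hence $\log^+|F(z)|\ll1+|z|^2$ outside a horizontal strip. Finitely many applications of (\ref{501}) carry this bound across the strip, so $F$ has order at most $2$. Using Stirling's formula for $\Xi(iy)$, we also obtain
\begin{equation}\label{502}
\bigl|\log|F(iy)|\bigr|\ll y\log y\qquad(y\to+\infty).
\end{equation}

Next we show that $F$ is real. The function $F^\sharp(z)=\overline{F(\bar z)}$ also satisfies (\ref{501}), and it has the same zeros as $F$. So $F^\sharp=e^{iQ}F$, with $Q$ a real polynomial of degree at most $2$. The difference $U=F-F^\sharp=(1-e^{iQ})F$ satisfies $U(z+2ih)=-e^{2i\theta}U(z)$.

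If $Q$ were not constant, $U$ would have infinitely many real zeros, and hence infinitely many zeros $x+2ih$. At each of these $0=\Im Q(x+2ih)=2hQ'(x)$, which is impossible. So $Q$ is constant, and (\ref{501}) shows that $F^\sharp=F$.

Hadamard's theorem now gives, with real constants,
$$
F(z)=cz^ke^{az^2+bz}\prod_n\Bigl(1-\frac z{x_n}\Bigr)\exp\Bigl(\frac z{x_n}+\frac{z^2}{2x_n^2}\Bigr).
$$
Thus
$$
\frac{\log|F(iy)|}{y^2}=-a+o(1)-\frac12\sum_n\Bigl(\frac1{x_n^2}-\frac{\log(1+y^2/x_n^2)}{y^2}\Bigr).
$$
The $n$-th summand is nonnegative and increases to $x_n^{-2}$ as $y\to\infty$. By (\ref{502}) and monotone convergence, $\frac12\sum x_n^{-2}=-a<\infty$. So $F\in{\cal LP}$, with $\alpha(F)=0$. But (\ref{501}) says that $\cos(hD-\theta)F=\Xi$, contrary to Theorem~\ref{th51}.
\bsq

\section{De Branges Structure Functions}

In the variable $s$, a structure function in the sense of de Branges \cite{deB68} is an entire function with $|E(s)|>|E^\sharp(s)|$ for $\Re(s)>\frac12$, where now $E^\sharp(s)=\overline{E(1-\bar s)}$. A decomposition $\xi=E+E^\sharp$ with such an $E$ implies the Riemann hypothesis. Horizontal shifts of $\xi$ give structure functions: $\xi(s+h)$ is one for $h\ge\frac12$, and for all $h>0$ on the Riemann hypothesis \cite{La05}. Vertical smoothings never do.

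\begin{theorem}\label{th61}
If $\mu$ is admissible and $\xi_\mu$ is a structure function, then $\mu$ is supported at a single point.
\end{theorem}

\paragraph{Proof.}
A structure function has no zeros in $\Re(s)>\frac12$. Apply Theorem~\ref{th41}(1).
\bsq

For example, the usual smoothed approximate functional equation is the identity $\xi=E+E^\sharp$ with
$$
E(s)=\frac1{2\pi i}\int_{\Re(w)=1}\xi(s+w)\,e^{w^2}\,\frac{dw}w.
$$
Moving the contour to the imaginary axis shows that $E=\xi_\mu$, where $\mu$ is a point mass plus a multiple of the principal value of $e^{-y^2}/y$. This distribution is admissible. So $E$ has at least $T^{1-\epsilon}$ zeros to the right of the critical line between heights $T$ and $2T$.

\section{Concluding Remarks}

(1) The decay condition (\ref{101}) cannot be replaced by exponential decay at an unspecified rate. For Riemann's function, write $\Xi(z)=\int\Phi(v)e^{izv}\,dv$. The kernel $\Phi$ is even and positive. In a thin strip about the real axis it is holomorphic and asymptotic to the first term of its theta series, and it has no zeros if the strip is thin enough. There $\exp(-\cosh4v)/\Phi(v)$ is holomorphic and decays rapidly. It is therefore the Fourier transform of a real function $k(y)\ll e^{-c|y|}$, for some $c>0$. Then
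$$
(\Xi*k)(z)=\int\exp(-\cosh4v)e^{izv}\,dv,
$$
and this $K$-Bessel function has only real zeros, by P\'olya \cite{Po26}. We do not know the critical rate of decay.

(2) The exponent $1$ in Theorem~\ref{th41}(1) is best possible, since Jensen's formula shows that $\xi_\mu$ has $O(T\log T)$ zeros in $|s|\le3T$. We do not know whether $T^{1-\epsilon}$ can always be replaced by $cT$.

(3) The proof uses the fact that $L(s,\chi)$ has degree one. For an $L$-function of degree $d$, the low frequencies of $\mu$ are detected by primes near $T^{d/2}$, and for $d\ge2$ these are beyond the reach of \S3. Dobner's theorem for the Gaussian holds in every degree. It would be interesting to know whether Theorems~\ref{th41} and \ref{th51} hold for all automorphic $L$-functions.

\noindent{\it AMS 2020 Subject Classification:} 11M26 (Primary); 11M06, 30D15, 46E22 (Secondary)

\end{document}
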